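# Spanning trees with disjoint stems: optimal connected dominating partitions of k-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $k$-connected graph on $n$ vertices has $\Omega(k/\log n)$ disjoint connected dominating sets. This is best possible. It improves the bound $\Omega(k/\log^2 n)$ of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn, and answers a question of Draganić and Krivelevich. The sets can even be taken to be $\Omega(\log n)$-connected. For $k=n^{1-o(1)}$ we obtain $(1-o(1))k/\ln n$ sets, and the constant $1$ is sharp. We also find $\Omega(k/\log(2n/k))$ independent spanning trees with any given root. This proves the Zehavi–Itai conjecture up to a constant factor when $k=\Omega(n)$.

## 1. Introduction

Throughout, $G=(V,E)$ is a finite simple $k$-connected graph on $n$ vertices. In particular $n>k$ and all degrees are at least $k$. We write $N[X]$ for the set of vertices that lie in $X$ or have a neighbour in $X$.

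A set $X$ is a *connected dominating set* (CDS) if $G[X]$ is connected and $N[X]=V$. Every superset of a CDS is a CDS. The *connected domatic number* $\mathrm{cd}(G)$ is the largest number of pairwise disjoint CDSs. For $n\ge3$, this is also the largest number of spanning trees whose sets of stems (non-leaves) are pairwise disjoint. Bounding $\mathrm{cd}(G)$ in terms of $k$ is the vertex analogue of the Tutte–Nash-Williams theorem on edge-disjoint spanning trees.

### Previous results

Censor-Hillel, Ghaffari and Kuhn [3] proved $\mathrm{cd}(G)=\Omega(k/\log^5 n)$, and obtained $\Omega(k/\log n)$ for the fractional relaxation. For all $k\le n/4$ they constructed $k$-connected graphs with
$$\mathrm{cd}(G)=O(1+k/\log n). \tag{1}$$
Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn [4] improved the lower bound to $\Omega(k/\log^2 n)$. To our knowledge this is the best previous bound for general graphs.

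Draganić and Krivelevich [8] found $(1-o(1))d/\ln d$ disjoint CDSs in $d$-regular pseudorandom graphs. In their concluding remarks they asked whether a lower bound matching (1) holds for all $k$-connected graphs, and proposed large $k$ as a first case.

Spanning trees rooted at $r$ are *independent* if, for every vertex $x$, their $x$–$r$ paths are internally disjoint. Zehavi and Itai [13] conjectured in 1989 that $G$ has $k$ independent spanning trees for every root. This is known for $k\le4$ (see [6]) and for special classes, including random graphs [7]. The best general bound was again $\Omega(k/\log^2 n)$, from [4]. As noted in [7], (1) prevents disjoint CDSs from giving more than order $k/\log n$ trees.

### New results

**Theorem 1.** Let $s,t\ge1$ be integers with
$$k\ge 500\,t\,(s+\ln n).$$
Then $V$ has a partition $V_1,\dots,V_t$ such that each $G[V_i]$ is $s$-connected and every vertex of $G$ has at least $s$ neighbours in each $V_i$. In particular,
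$$\mathrm{cd}(G)\ge\left\lfloor\frac{k}{500(1+\ln n)}\right\rfloor .$$

This matches (1) and answers the question in [8]. Both terms of the hypothesis are needed up to a constant factor. A vertex of degree $k$ forces $k\ge ts$, and (1) forces $k=\Omega(t\log n)$ once $t$ exceeds an absolute constant. The results of [4] give the same conclusion when $k\ge Cts\log^2 n$ (by grouping CDSs) or $k\ge Ct^2(s+\log n)$ (by a uniformly random partition).

**Theorem 2.** If $n\to\infty$ and $k=n^{1-o(1)}$, then $\mathrm{cd}(G)\ge(1-o(1))k/\ln n$. The constant $1$ is best possible whenever also $k=o(n)$.

**Theorem 3.** For every root $r$, the graph $G$ has at least
$$\left\lfloor\frac{k}{10^4\ln(2n/k)}\right\rfloor$$
independent spanning trees rooted at $r$.

For $k=n^{1-o(1)}$, Theorem 3 goes beyond the barrier (1), and for $k=\Omega(n)$ it gives $\Omega(k)$ trees. Section 7 contains algorithmic and other consequences.

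### The method

Our method resembles the strategy of Furuya and Tsuchiya [10, Section 2] for finding spanning trees without small-degree stems. They observe that large minimum degree forces the pieces cut off by cut-vertices to be large. This lets them reserve disjoint sets of neighbours for prescribed stems while maintaining connectivity. The reserved vertices are then attached to their stems.

We develop fractional reservations for separations of order proportional to $k$. Each vertex is reserved for at most one random neighbour and inherits that neighbour's colour. The reservation probabilities are pruned subject to a connectivity invariant, and minimum degree again keeps the sides of the relevant separations large.

To see why reservations help, join two copies of $K_k$ by a perfect matching. Under a uniformly random $t$-colouring, a colour class contains about $k/t^2$ matching edges. If one end of each matching edge copies the colour of the other, it contains about $k/t$. Lemma 4 provides a single copying rule with this effect on all separations at once.

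## 2. The reservation lemma

A *weighting* is a function $w:V\times V\to[0,\infty)$ with $w(u,v)=0$ unless $uv\in E$. It need not be symmetric. Put
$$w(A,B)=\sum_{u\in A,\,v\in B}w(u,v),\qquad w[A,B]=w(A,B)+w(B,A).$$
A *pair* is an ordered pair $(A,B)$ of disjoint, possibly empty, subsets of $V$. We write $z(A,B)=n-|A|-|B|$.

**Lemma 4.** There is a weighting $\mu$ with $\mu(u,V)=1$ for every vertex $u$ such that every pair with $|A|,|B|\le n-k$ satisfies
$$z(A,B)+4\mu[A,B]\ge k/3. \tag{2}$$

The proof uses uncrossing of pairs of sets, in the style of Frank and Jordán [9].

*Proof.* For each $u$ fix a set $N_u$ of exactly $k$ neighbours of $u$. Let $\nu(u,v)=1/k$ for $v\in N_u$, and $\nu(u,v)=0$ otherwise.

**Step 1: a rooted invariant.** Fix $r\in V$. Call a pair *admissible* if
$$A\cap N_r=\emptyset\quad\text{and}\quad |V\setminus B|\ge k/2 .$$
Call a weighting $w$ *feasible* if every admissible pair satisfies
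$$f_w(A,B):=z(A,B)+4\nu(A,B)+w(A,B)\ge k/2 .$$

The weighting equal to $k$ on all ordered edges is feasible. The inequality is clear if an edge joins $A$ to $B$. If $A=\emptyset$, then $z(A,B)=|V\setminus B|\ge k/2$. If $B=\emptyset$, then $z(A,B)\ge|N_r|=k$. In the remaining case $V\setminus(A\cup B)$ separates $G$, so $z(A,B)\ge k$.

Let $w=w_r$ be a feasible weighting of minimum total weight, and write $f=f_w$. Call a pair *tight* if it is admissible and $f(A,B)=k/2$. Whenever $w(u,v)>0$, some tight pair has $u\in A$ and $v\in B$, since otherwise $w(u,v)$ could be decreased.

**Step 2: $w(u,V)\le1$ for every $u$.** Let $(A,B)$ be tight with $u\in A$. The pair $(A\setminus\{u\},B)$ is admissible, and its $f$-value is $k/2+1-4\nu(u,B)-w(u,B)$. Hence
$$4\nu(u,B)+w(u,B)\le1. \tag{3}$$
In particular $|N_u\cap B|\le k/4$.

Now let $(A_1,B_1)$ and $(A_2,B_2)$ be tight with $u\in A_1\cap A_2$. Consider the pairs
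$$P=(A_1\cap A_2,\;B_1\cup B_2),\qquad P'=(A_1\cup A_2,\;B_1\cap B_2).$$
The pair $P'$ is admissible by definition. By (3), at least $k/2$ vertices of $N_u$ lie outside $B_1\cup B_2$, so $P$ is admissible too.

We have $z(P)+z(P')=z(A_1,B_1)+z(A_2,B_2)$. Say that an ordered edge $(x,y)$ is counted by $(A,B)$ if $x\in A$ and $y\in B$. An ordered edge counted by one of $P,P'$ is counted by at least one of the original pairs. If it is counted by both $P$ and $P'$, it is counted by both original pairs. Therefore
$$k\le f(P)+f(P')\le f(A_1,B_1)+f(A_2,B_2)=k,$$
and $P$ is tight.

Suppose $w(u,V)>0$. For each $v$ with $w(u,v)>0$, take a tight pair that counts $(u,v)$. Combining these repeatedly as above gives one tight pair $(A,B)$ with $u\in A$ and $w(u,B)=w(u,V)$. By (3), $w(u,V)\le1$.

**Step 3: averaging over the root.** Put $\bar w=\frac1n\sum_{r\in V}w_r$. Let $(A,B)$ be a pair with $|A|,|B|\le n-k$, and put $z=z(A,B)$.

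For $r\in B$, the pair $(A\setminus N_r,B)$ is admissible for the root $r$, and $|A\cap N_r|=k\nu(r,A)$. Thus
$$k/2-z\le k\nu(r,A)+4\nu[A,B]+w_r[A,B].$$
For $r\in A$, the same holds with $A$ and $B$ interchanged. Sum over the $n-z$ roots in $A\cup B$, divide by $n$, and use $k\le n$. This gives
$$5\nu[A,B]+\bar w[A,B]\ \ge\ \Big(1-\frac zn\Big)\Big(\frac k2-z\Big)\ \ge\ \frac k2-\frac{3z}{2}.$$
So $\mu=(5\nu+\bar w)/6$ satisfies (2), and $\mu(u,V)\le1$ by Step 2. Finally, increase weights until $\mu(u,V)=1$ for all $u$. This preserves (2). ∎

Fix such a $\mu$ for the rest of the paper.

## 3. Reserved neighbours merge components

A *$p$-random set* contains each vertex independently with probability $p$.

Let $0<\rho\le1$. A *reservation map of density $\rho$* is a random map $\varphi:V\to V\cup\{*\}$ whose values are independent and satisfy
$$\Pr(\varphi(u)=v)=\rho\mu(u,v),\qquad \Pr(\varphi(u)=*)=1-\rho .$$
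The sets $\varphi^{-1}(v)$, $v\in V$, are disjoint, and $\varphi^{-1}(v)$ consists of the neighbours reserved for $v$. For $W\subseteq V$ put $W^+=W\cup\varphi^{-1}(W)$.

As in [3], we merge components gradually along paths with at most two internal vertices. Here a single sampled vertex can supply both internal vertices.

**Lemma 5.** Fix $D\subseteq V$, put $Y=V\setminus N[D]$, and suppose $|Y|\le k/6$. Let $m$ be the number of components of $G[D]$. Let $W$ be a $p$-random set independent of $\varphi$, where $p<1$. Then
$$\Pr\big(G[D\cup(W^+\setminus Y)]\text{ is disconnected}\big)\le m\,e^{-\gamma p},\qquad\text{where }\gamma=\frac{\rho(k-3|Y|)}{30}.$$

*Proof.* Give the vertices independent exponential clocks of rate $1$. Let $W_\tau$ be the set of vertices whose clocks have rung by time $\tau$. When $v$ rings, reveal $\varphi^{-1}(v)$.

The set $W_\tau$, together with the revealed values, is a finite continuous-time Markov chain. Given its state, each vertex outside $W_\tau$ rings at rate $1$. The unrevealed values of $\varphi$ are independent, each conditioned only on avoiding $W_\tau$. So if $\varphi(u)$ is unrevealed and $v\notin W_\tau$, then $\varphi(u)=v$ with conditional probability at least $\rho\mu(u,v)$.

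Put $S_\tau=D\cup(W_\tau^+\setminus Y)$, and let $c_\tau$ be the number of components of $G[S_\tau]$. Every added vertex has a neighbour in $D$, so no new component is ever created.

Fix a state in which $S=S_\tau$ has $c\ge2$ components, and let $C$ be the vertex set of one of them. We claim that $C$ merges with another component at rate at least $2\gamma$.

Since $V\setminus Y\subseteq N[S]$, the following sets partition $V\setminus Y$:
$$Z=(N[C]\cap N[S\setminus C])\setminus Y,\qquad A=N[C]\setminus(Y\cup Z),\qquad B=N[S\setminus C]\setminus(Y\cup Z).$$
We have $C\subseteq A$ and $S\setminus C\subseteq B$. Moreover, $B$ misses $N[C]$ and $A$ misses $N[S\setminus C]$. This has two consequences.

* By the minimum degree, $|A|,|B|\le n-k$.
* No vertex of $Z$, and no end of an $A$–$B$ edge, lies in $S$. These vertices are also outside $Y$, hence outside $W_\tau^+$. So their clocks have not rung and their $\varphi$-values are unrevealed.

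Define $b_v=\mu(B,v)$ for $v\in A$, and $b_v=\mu(A,v)$ for $v\in B$.

If a vertex of $Z$ rings, then $C$ merges. Suppose instead that a vertex $v\in A\cup B$ with $b_v>0$ rings. With probability at least $1-e^{-\rho b_v}$, some neighbour $u$ on the opposite side has $\varphi(u)=v$. Then both $u$ and $v$ are added to $S$. One has a neighbour in $C$ and the other has a neighbour in $S\setminus C$, so $C$ merges.

Since $1-e^{-a}\ge7a/8$ for $0\le a\le1/4$, the rate at which $C$ merges is at least
$$|Z|+\sum_{v\in A\cup B}\big(1-e^{-\rho b_v}\big)\ \ge\ \frac\rho5\Big(|Z|+\sum_{v\in A\cup B}\min\{1,4b_v\}\Big). \tag{4}$$
Let $K=\{v\in A\cup B:b_v\ge1/4\}$. Applying (2) to $(A\setminus K,B\setminus K)$ gives
$$|Y|+|Z|+|K|+4\sum_{v\in(A\cup B)\setminus K}b_v\ \ge\ k/3 .$$
So the right side of (4) is at least $\frac\rho5(k/3-|Y|)=2\gamma$, as claimed.

In any transition, the number of components falls by at least half the number of components that merge. Its drift is therefore at most $-\gamma c$ when $c\ge2$, and zero when $c=1$. It follows that
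$$\frac{d}{d\tau}\mathbb E[c_\tau-1]\le-\gamma\,\mathbb E[c_\tau-1],$$
and hence $\Pr(c_\tau\ge2)\le(m-1)e^{-\gamma\tau}$. At time $\tau=-\ln(1-p)\ge p$, the set $W_\tau$ is $p$-random and independent of $\varphi$. The lemma follows. ∎

## 4. The random colouring

Let $M\ge1$ be an integer and let $0<\rho<1$. In the *$(M,\rho)$-colouring*, each vertex $u$ independently takes exactly one role:

* for each $i\le M$, it is a *centre of colour $i$* with probability $(1-\rho)/M$;
* for each neighbour $v$, it is a *follower of $v$* with probability $\rho\mu(u,v)$.

The class $S_i$ consists of the centres of colour $i$ and their followers. Followers of followers stay uncoloured. The classes are pairwise disjoint.

Call a set $Q$ a *core* if $G[Q]$ is connected and $|V\setminus N[Q]|\le k/6$.

**Lemma 6.** Let $p,q\ge0$ with $p+q\le(1-\rho)/M$. For each $i$,
$$\Pr(S_i\text{ is not a CDS})\le n\,e^{-qk}+\frac nk\,e^{-\rho pk/30}, \tag{5}$$
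$$\Pr(S_i\text{ contains no core})\le\frac{6n}k\,e^{-qk}+\frac nk\,e^{-\rho pk/60}. \tag{6}$$

*Proof.* Put $\xi=(1-\rho)/M$. The set $X$ of centres of colour $i$ is $\xi$-random. Given $X$, each $u\notin X$ independently follows $v$ with probability $\rho'\mu(u,v)$, where $\rho'=\rho/(1-\xi)\in[\rho,1]$. The set $X^+$ does not depend on the values of $\varphi$ on $X$. So $S_i$ has the same distribution as $X^+$ for an independent reservation map $\varphi$ of density $\rho'$.

Since $p+q\le\xi$, we may couple so that $X\supseteq D\cup W$, where $D$ is $q$-random, $W$ is $p$-random, and $D,W,\varphi$ are independent. Put $Y=V\setminus N[D]$. Then $X^+$ contains $Q=D\cup(W^+\setminus Y)$, and $\mathbb E|Y|\le ne^{-qk}$.

The number $m$ of components of $G[D]$ satisfies $\mathbb Em\le n/k$ (compare [1, Section 7]). To see this, give the vertices independent uniform labels in $[0,1]$, and let $D$ consist of those with label at most $q$. The vertex of least label in a component of $G[D]$ has the least label in its closed neighbourhood in $G$. A given vertex has this property with probability at most $1/(k+1)$.

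If $Y=\emptyset$ and $G[Q]$ is connected, then $Q$ is a CDS, and so is $X^+$. If $|Y|\le k/6$ and $G[Q]$ is connected, then $Q$ is a core. Markov's inequality for $|Y|$ gives the first terms of (5) and (6). Applying Lemma 5 conditionally on $D$, and then averaging over $D$, gives the second terms. ∎

## 5. Disjoint connected dominating sets

**Proof of Theorem 1.** Use the $(2t,\frac12)$-colouring, with $q=1/(244t)$ and $p=60q$. Then $p+q=1/(4t)$, and (5) gives
$$\Pr(S_j\text{ is not a CDS})\le2n\,e^{-k/(244t)}. \tag{7}$$

We pass to higher connectivity by thinning; related arguments appear in [4, 5]. Put $U_i=S_{2i-1}\cup S_{2i}$. Call a set $U$ *robust* if $U\setminus F$ is a CDS for every set $F$ with $|F|\le s$.

Condition on which vertices are followers, whom they follow, and which pair $\{2i-1,2i\}$ contains the colour of each centre. This determines $U_1,\dots,U_t$. The centres still choose independently and uniformly within their pairs.

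Suppose $U_i$ is not robust, and fix a witness $F\subseteq U_i$. The colours on $F$ are determined by at most $s$ centres. So $F\subseteq S_{2i}$ with conditional probability at least $2^{-s}$. In that event $S_{2i-1}\subseteq U_i\setminus F$, and hence $S_{2i-1}$ is not a CDS. Therefore
$$\Pr(U_i\text{ is not robust})\le2^s\Pr(S_{2i-1}\text{ is not a CDS}).$$
Using (7), the hypothesis on $k$, and $2t\le n$, we get
$$\Pr(\text{some }U_i\text{ is not robust})\le2tn\,2^se^{-k/(244t)}\le n^2\,2^se^{-2(s+\ln n)}<\tfrac13 .$$

Take an outcome in which every $U_i$ is robust, and add the uncoloured vertices to $U_1$. This gives a partition into robust sets $V_1,\dots,V_t$.

For every vertex $x$ we have $|N[x]\cap V_i|\ge s+1$, since deleting $N[x]\cap V_i$ from $V_i$ leaves $x$ undominated. So $x$ has at least $s$ neighbours in $V_i$, and $|V_i|\ge s+1$. Robustness now also shows that $G[V_i]$ is $s$-connected. ∎

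**Proof of Theorem 2.** Fix $0<\delta<1$ and take
$$\rho=\delta,\qquad q=\frac{(1+\delta)\ln n}{k},\qquad p=\frac{\delta\ln n}{k},\qquad M=\left\lfloor\frac{(1-\delta)k}{(1+2\delta)\ln n}\right\rfloor .$$
By (5), each class fails to be a CDS with probability at most
$$n^{-\delta}+(n/k)\,n^{-\delta^2/30}=o(1).$$
So in some outcome $(1-o(1))M$ classes are CDSs. As $\delta$ is arbitrary, the lower bound follows.

For sharpness, suppose also that $k=o(n)$. Consider the random graph $G(n,\pi)$ with $\pi=(1+\delta)k/n$. With high probability its minimum degree is at least $k$, by Chernoff's inequality, and its connectivity equals its minimum degree [2].

Let $j=\lfloor(1-\delta)\ln n/\pi\rfloor=n^{o(1)}$. The expected number of dominating sets of size $j$ is at most
$$n^j\exp\big(-(n-j)(1-\pi)^j\big)\le\exp\big(n^{o(1)}-n^{\delta-o(1)}\big)=o(1).$$
So there are $k$-connected graphs with
$$\mathrm{cd}(G)\le\frac n{j+1}\le\frac{1+\delta}{1-\delta}\cdot\frac k{\ln n}.\qquad∎$$

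## 6. Independent spanning trees

We use cores in place of CDSs and route undominated vertices through spare neighbours. This last step follows the "nice collections" of [7].

**Proof of Theorem 3.** Let $t=\lfloor k/(10^4\ln(2n/k))\rfloor$, and assume $t\ge1$. Then $k\ge10^4t\ln2>6900t$.

Use the $(4t,\frac12)$-colouring, with $q=1/(968t)$ and $p=120q$. Then $p+q=1/(8t)$ and $qk\ge10\ln(2n/k)$. By (6), a given class contains no core with probability at most
$$\frac{7n}{k}\Big(\frac{2n}{k}\Big)^{-10}<\frac1{100}.$$
By Markov's inequality, with probability at least $49/50$, at least $t+1$ of the classes $S_1,\dots,S_{2t}$ contain a core.

Let $R$ be the set of centres with colour greater than $2t$. It is a $\frac14$-random set, disjoint from $S_1,\dots,S_{2t}$. By Hoeffding's inequality, a given vertex has at most $k/5$ neighbours in $R$ with probability at most $e^{-k/200}$. Since $k>6900$,
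$$\ln(2n)=\ln(2n/k)+\ln k\le\frac k{10^4}+\frac k{700}<\frac k{200}.$$
So with probability at least $1/2$, every vertex has more than $k/5$ neighbours in $R$.

Fix an outcome with both properties. At most one class contains $r$, so there are disjoint cores $Q_1,\dots,Q_t$ avoiding $R\cup\{r\}$. Put $R_i=R\cap N[Q_i]$. Every vertex has more than $k/5-k/6>2t$ neighbours in each $R_i$. We can therefore choose greedily:

* distinct neighbours $a_1,\dots,a_t$ of $r$, with $a_i\in R_i$;
* for each $x\ne r$, distinct neighbours $y_1(x),\dots,y_t(x)$ of $x$, with $y_i(x)\in R_i\setminus\{r,a_1,\dots,a_t\}$.

Build a spanning tree $T_i$ as follows. Start with a spanning tree of $G[Q_i\cup\{a_i\}]$ and add the edge $a_ir$. Join each vertex of $N[Q_i]$ not yet in the tree to a neighbour in $Q_i$. Finally, join each remaining vertex $x$ to $y_i(x)$.

For $x\ne r$, the internal vertices of the $x$–$r$ path in $T_i$ lie in $Q_i\cup\{a_i,y_i(x)\}$. For fixed $x$, these $t$ sets are pairwise disjoint. The paths are also distinct, because their last edges $a_ir$ are distinct. So $T_1,\dots,T_t$ are independent. ∎

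## 7. Algorithms and further consequences

**Proposition 7.** The partition in Theorem 1 can be found in expected polynomial time.

*Proof.* Lemma 5 uses (2) only for pairs $(A,B)$ such that $B\cap N[x]=A\cap N[y]=\emptyset$ for some vertices $x,y$. It suffices to compute a weighting with $\mu(u,V)=1$ for all $u$ that satisfies (2) for these pairs.

For fixed $x,y$, form a network with the following arcs:

* $v^-\to v^+$ of capacity $1$, for each vertex $v$;
* $u^+\to v^-$ of capacity $4\mu(u,v)+4\mu(v,u)$, for each ordered edge $(u,v)$;
* arcs of infinite capacity from the source to $v^-$ for $v\in N[x]$, and from $v^+$ to the sink for $v\in N[y]$.

Given a finite cut with source side $\Sigma$, put $A=\{v:v^+\in\Sigma\}$ and $B=\{v:v^-\notin\Sigma\}$. If $v\in A\cap B$, removing $v^+$ from $\Sigma$ does not increase the capacity. So we may take $A$ and $B$ disjoint. The capacity is then $z(A,B)+4\mu[A,B]$, and such cuts correspond exactly to the required pairs for $x,y$.

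Thus the conditions on $\mu$ say that each of $n^2$ networks carries a flow of value $k/3$. This is a linear program of polynomial size in $\mu$ and the flows, and it is feasible by Lemma 4.

Given $\mu$, each trial of the colouring succeeds with probability at least $2/3$. The conclusion of Theorem 1 can be checked in polynomial time, so we repeat until it holds. ∎

**Approximation.** Every CDS meets every vertex cut, so $\mathrm{cd}(G)$ is at most the connectivity of $G$ unless $G$ is complete. Proposition 7 therefore gives a randomized $O(\log n)$-approximation for the connected domatic number. The ratio given by [4] is $O(\log^2n)$.

**Győri–Lovász partitions.** Niklanovits, Simonov, Verma and Zeif [12] proved the following. Given a partition into $t$ CDSs, one can in polynomial time partition $G$ into $t$ connected parts of prescribed positive sizes summing to $n$, containing prescribed distinct terminals. By Proposition 7, connectivity $500t(1+\ln n)$ now suffices for an expected polynomial-time algorithm. Their bound was of order $t\log^2n$.

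**Completely independent spanning trees.** Spanning trees are *completely independent* if and only if they are edge-disjoint and have pairwise disjoint sets of stems [11].

**Corollary 8.** $G$ has $\lfloor k/(500(2+\ln n))\rfloor$ completely independent spanning trees. By (1), this is optimal up to a constant factor.

*Proof.* Apply Theorem 1 with $s=2$. The bipartite graph between any two parts has minimum degree at least $2$. Each of its components contains a cycle, so it has an orientation with all out-degrees positive. Fix such orientations.

Form $T_i$ from a spanning tree of $G[V_i]$ by adding, for each $x\notin V_i$, one edge directed from $x$ into $V_i$. These trees are edge-disjoint, and all stems of $T_i$ lie in $V_i$. ∎

We leave open whether $\mathrm{cd}(G)\ge(1-o(1))k/\ln n$ holds whenever $k/\ln n\to\infty$.

## References

1. N. Alon, *Problems and results in Extremal Combinatorics IV*, arXiv:2009.12692.
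2. B. Bollobás and A. Thomason, *Random graphs of small order*, Ann. Discrete Math. 28 (1985).
3. K. Censor-Hillel, M. Ghaffari and F. Kuhn, *A new perspective on vertex connectivity*, SODA 2014; arXiv:1304.4553.
4. K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler and F. Kuhn, *Tight bounds on vertex connectivity under sampling*, ACM Trans. Algorithms 13(2) (2017), Article 19.
5. M. Christoph, Z. Hunter and B. Sudakov, *Thinning and sprinkling: from robust sampling to almost Hamiltonicity*, arXiv:2609.30165.
6. S. Curran, O. Lee and X. Yu, *Finding four independent trees*, SIAM J. Comput. 35 (2006).
7. N. Draganić, K. Frankston, M. Krivelevich, A. Pokrovskiy and L. Yepremyan, *On independent spanning trees in random and pseudorandom graphs*, arXiv:2509.26401.
8. N. Draganić and M. Krivelevich, *Disjoint connected dominating sets in pseudorandom graphs*, arXiv:2410.16072.
9. A. Frank and T. Jordán, *Minimal edge-coverings of pairs of sets*, J. Combin. Theory Ser. B 65 (1995).
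10. M. Furuya and S. Tsuchiya, *A new strategy for finding spanning trees without small degree stems*, arXiv, March 2023.
11. T. Hasunuma, *Completely independent spanning trees in the underlying graph of a line digraph*, Discrete Math. 234 (2001), 149–157.
12. A. Niklanovits, K. Simonov, S. Verma and Z. Zeif, *Connected partitions via connected dominating sets*, arXiv:2503.13112.
13. A. Zehavi and A. Itai, *Three tree-paths*, J. Graph Theory 13 (1989), 175–188.
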